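\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\Pcrit}{\mathcal{P}_{\mathrm{crit}}}

\title{A short proof of the local limit theorem for subgraph counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Sah and Sawhney that the number of copies of a connected graph in a dense random graph $G(n,p)$ obeys a local central limit theorem. We decouple along $(\log n)^2$ vertex-disjoint blow-ups of a connected subgraph. What remains is a sum of independent terms and a small error, and Parseval's identity gives the size of both. No conditioning on typical events is needed, and the only nonelementary input is the hypercontractive inequality.

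The same argument proves the companion theorem for induced subgraph counts. In both theorems it gives error $n^{\eps-1}$, pointwise and in $\ell^1$, in place of $n^{\eps-1/2}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}
Let $X_H$ be the number of copies of a fixed graph $H$ in the random graph $G(n,p)$, and let $\mu_H$ and $\sigma_H$ be its mean and standard deviation. Ruci\'nski \cite{Ru88} determined when $X_H$ is asymptotically normal, and Barbour, Karo\'nski, and Ruci\'nski \cite{BKR89} bounded the rate of convergence. Such results describe the mass of long intervals. A \emph{local central limit theorem} is the finer statement that, uniformly over integers $y$,
\[\Prob[X_H=y]=\frac{1}{\sqrt{2\pi}\sigma_H}\exp\bigg(-\frac{(y-\mu_H)^2}{2\sigma_H^2}\bigg)+o(\sigma_H^{-1}).\]

For constant $p$ this was proved for triangles by Gilmer and Kopparty \cite{GK16}. Berkowitz obtained a quantitative version \cite{B1} and then treated all cliques \cite{B2}. For general connected $H$, Fox, Kwan, and Sauermann \cite{FKS21} bounded every point probability by $n^{o(1)}/\sigma_H$, and Sah and Sawhney \cite{SS22} proved the local central limit theorem. They also showed that it can fail for disconnected $H$. Sah, Sawhney, and Zhu \cite{SSZ24} later extended the method to joint distributions. For sparse random graphs, see R\"ollin and Ross \cite{RR15} and Ara\'ujo and Mattos \cite{AM23} on triangles, and Cohen Antonir, Hoshen, and Zhukovskii \cite{CHZ26} on cliques.

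The proofs in \cite{B2,SS22,SSZ24,CHZ26} share a plan. One decouples by Cauchy--Schwarz and then reveals all but one class of edges, which leaves a function that is nearly linear in that class. Its coefficients are random and dependent, and much of the work goes into showing that they have the right size with overwhelming probability; see for instance \cite[Section~3.4]{SS22}. The purpose of this paper is to remove that step.

\subsection*{Notation}
We write $f\lesssim g$ if $|f|\le Cg$, and $f\asymp g$ if $f\lesssim g\lesssim f$. Constants may always depend on $H$ and $\lambda$, and any other dependence is shown by a subscript. The standard normal density is $\N$, and $\|f\|_q=(\E|f|^q)^{1/q}$. For a set $S$ of edges, $V(S)$ is the set of their endpoints and $v(S)=|V(S)|$.

\subsection{Main results}
The first theorem is \cite[Theorem~1.1]{SS22}, with the exponent $\eps-1/2$ replaced by $\eps-1$.

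\begin{theorem}\label{thm:subgraph}
Let $H$ be a connected graph, let $n\ge v(H)\ge2$, and let $p\in(\lambda,1-\lambda)$, where $\lambda>0$. Put $Z_H=(X_H-\mu_H)/\sigma_H$ and $\mathcal{L}=(\mathbb{Z}-\mu_H)/\sigma_H$. For every $\eps>0$,
\[\sup_{z\in\mathcal{L}}\big|\sigma_H\Prob[Z_H=z]-\N(z)\big|\lesssim_\eps n^{\eps-1},\qquad\sum_{z\in\mathcal{L}}\big|\Prob[Z_H=z]-\N(z)/\sigma_H\big|\lesssim_\eps n^{\eps-1}.\]
\end{theorem}

The second is \cite[Theorem~1.2]{SS22}, with the same change of exponent.

\begin{theorem}\label{thm:induced}
For every graph $H$ with at least two vertices there is an explicit set $\Pcrit\subseteq(0,1)$ of size at most $\binom{v(H)}{2}$ with the following property. If $n\ge v(H)$, and $p\in(\lambda,1-\lambda)$ is at distance at least $\lambda$ from $\Pcrit$, then both bounds of Theorem~\ref{thm:subgraph} hold for the number of induced copies of $H$.
\end{theorem}

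\begin{remark}
The condition $n\ge v(H)\ge2$ only excludes cases where $\sigma_H=0$. The exponent $-1$ cannot be improved in general, as the binomial case $H=K_2$, $p\ne1/2$ shows. For cliques and $p\le1/2$, the pointwise bound with this exponent appears in \cite{CHZ26}. The gain comes from low frequencies, where for Theorem~\ref{thm:subgraph} one could also appeal to \cite{BKR89}. Our main contribution is the treatment of the other frequencies.
\end{remark}

\subsection{Overview of methods}
Let $\ell=v(H)$. By Fourier inversion, it is enough to compare $\E e^{itZ_H}$ with $e^{-t^2/2}$ for $|t|\le\pi\sigma_H$. There are two ranges.
\begin{enumerate}[1.]
\item For $|t|\le(\log n)^3$ we use, as in \cite{B2}, that $X_H$ is close to a linear function of the number of edges.
\item For larger $|t|$ we take a connected graph $F\subseteq H$ on $j$ vertices and blow up each vertex to a set of size $a$. We place $k\approx(\log n)^2$ disjoint copies of this blow-up in $K_n$, and apply Cauchy--Schwarz once for \emph{every} edge of $F$. This replaces $X_H$ by
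\[Y_1+\dots+Y_k+R,\]
where the $Y_r$ are independent and of size $a^{j/2}n^{\ell-j}$, while $R$ is smaller by a factor of almost $\sqrt n$. We choose $j$ and $a$ so that $tY_r/\sigma_H$ has constant size. Each $Y_r$ then only has to save a constant factor, and independence makes the total saving superpolynomial.
\end{enumerate}

Several ingredients are borrowed. The orthogonal expansion of subgraph counts was developed by Janson \cite{J94}. The decoupling inequality, the orthogonality of the decoupled terms, and the removal of $R$ by Taylor expansion are due to Berkowitz \cite[Sections~4 and~5]{B2}, whose decoupling extends that of \cite{GK16}. From Sah and Sawhney we take the use of connected subgraphs of every order, the definition of $\Pcrit$, and the placing of disjoint edge-colored copies of $H$, which they use for the highest frequencies \cite[Section~4]{SS22}. Color classes that are complete bipartite graphs also occur in \cite{CHZ26}. The new point is that a few disjoint blow-ups, with size matched to $t$, work throughout the second range and leave no random coefficients to be estimated.

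\subsection{Structure of the paper}
Section~\ref{sec:preliminaries} states hypercontractivity and proves three general lemmas. Section~\ref{sec:bounds} bounds the characteristic function, and Section~\ref{sec:local} deduces the two theorems. We do not reprove the other results of \cite{SS22}, which concern $G(n,m)$, counterexamples, and arithmetic progressions, although Section~\ref{sub:comments} shows that our high-frequency estimate carries over to $G(n,m)$.

\section{Preliminaries}\label{sec:preliminaries}
In this section $x=(x_e)$ is a family of $M$ independent Bernoulli variables with mean $p\in(\lambda,1-\lambda)$, and all functions of $x$ are real-valued. The products
\[\chi_S=\prod_{e\in S}\chi_e,\qquad\text{where }\chi_e=\frac{x_e-p}{\sqrt{p(1-p)}},\]
form an orthonormal basis. Thus $f=\sum_S\wh f(S)\chi_S$ with $\wh f(S)=\E[f\chi_S]$, and $\|f\|_2^2=\sum_S\wh f(S)^2$. The \emph{degree} of $f$ is the largest $|S|$ with $\wh f(S)\ne0$.

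\subsection{Hypercontractivity}
We quote one textbook inequality.

\begin{theorem}[{\cite[Theorem~10.21]{O14}}]\label{thm:hyper}
If $f$ has degree at most $d$ and $q\ge2$, then $\|f\|_q\le((q-1)/\lambda)^{d/2}\|f\|_2$.
\end{theorem}

\subsection{Estimates for characteristic functions}
The next two lemmas combine Theorem~\ref{thm:hyper} with Taylor's bound
\begin{equation}\label{eq:taylor}
\bigg|e^{iy}-\sum_{h=0}^{q-1}\frac{(iy)^h}{h!}\bigg|\le\frac{|y|^q}{q!}\qquad(y\in\mathbb{R}).
\end{equation}

\begin{lemma}\label{lem:one-block}
If $Y$ has mean zero and degree at most $d$, and $\|Y\|_2$ is small enough in terms of $d$ and $\lambda$, then $|\E e^{iY}|\le1-\|Y\|_2^2/4$.
\end{lemma}
\begin{proof}
We have $\big|\E e^{iY}-(1-\|Y\|_2^2/2)\big|\le\|Y\|_3^3/6\lesssim_d\|Y\|_2^3$.
\end{proof}

The following is a version of \cite[Theorem~3]{B2} with blocks of variables in place of single variables.

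\begin{lemma}\label{lem:perturb}
Let $Y_1,\dots,Y_k$ depend on pairwise disjoint sets of variables, and suppose that $|\E e^{iY_r}|\le e^{-\delta}$ for all $r$, where $0<\delta\le1$. Let $R$ have degree at most $d$ and $\|R\|_2\le1$. Then for every integer $q\ge2$,
\[\big|\E e^{i(Y_1+\dots+Y_k+R)}\big|\lesssim_{d,q}(M+1)^{dq}e^{-\delta k}+\|R\|_2^q.\]
\end{lemma}
\begin{proof}
Put $Y=\sum_rY_r$. By \eqref{eq:taylor}, the left side is at most $\sum_{h<q}|\E[R^he^{iY}]|+\|R\|_q^q$, and Theorem~\ref{thm:hyper} bounds the last term. For $h<q$, multiplying out writes $R^h$ as a combination of at most $(M+1)^{dq}$ products $P=\chi_{S_1}\cdots\chi_{S_h}$, with coefficients in $[-1,1]$. Each $P$ involves at most $dq$ variables and satisfies $|P|\le\lambda^{-dq/2}$. So at least $k-dq$ of the $Y_r$ share no variable with $P$, and for each of these $\E e^{iY_r}$ factors out of $\E[Pe^{iY}]$. Hence $|\E[Pe^{iY}]|\le\lambda^{-dq/2}e^{-\delta(k-dq)}$.
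\end{proof}

\subsection{Decoupling}\label{sub:decoupling}
Let $B_1,\dots,B_b$ be disjoint sets of coordinates, called \emph{color classes}, with $b\ge1$. A set $S$ is \emph{rainbow} if it meets every color class. Let $x'$ be an independent copy of $x$. For $I\subseteq[b]$, let $x^I$ agree with $x'$ on $\bigcup_{h\in I}B_h$ and with $x$ elsewhere. Following \cite{B2}, define
\[\alpha(f)(x,x')=\sum_{I\subseteq[b]}(-1)^{|I|}f(x^I).\]

\begin{lemma}\label{lem:decouple}
For every $f$ we have $|\E e^{if}|^{2^b}\le\E e^{i\alpha(f)}$. Moreover $\alpha(f)$ has mean zero, its degree is at most that of $f$, and
\begin{equation}\label{eq:parseval}
\|\alpha(f)\|_2^2=2^b\sum_{S\text{ rainbow}}\wh f(S)^2.
\end{equation}
\end{lemma}
\begin{proof}
If $u,u',w$ are independent and $u'$ is a copy of $u$, then Cauchy--Schwarz gives
\[\big|\E e^{if(u,w)}\big|^2\le\E_w\big|\E_ue^{if(u,w)}\big|^2=\E e^{i(f(u,w)-f(u',w))}.\]
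Apply this for $h=1,\dots,b$ in turn, each time to the function produced by the previous step, with $u=x|_{B_h}$ and with $w$ consisting of all other variables present. This proves the inequality.

Next, let $S_0$ be the uncolored part of $S$. Then
\[\alpha(\chi_S)=\chi_{S_0}(x)\prod_{h=1}^b\big(\chi_{S\cap B_h}(x)-\chi_{S\cap B_h}(x')\big).\]
This vanishes unless $S$ is rainbow. In that case it is a signed sum of $2^b$ distinct basis functions of $(x,x')$, each of degree $|S|\ge1$ and each determining $S$. The remaining claims follow.
\end{proof}

\section{Bounds for graph characteristic functions}\label{sec:bounds}

\subsection{Setup}
Let $H$ be a connected graph with vertex set $[\ell]$, and put $d=\binom{\ell}{2}$ and $N=\binom n2$. Let $x=(x_e)$ be the vector of edge indicators of $G\sim G(n,p)$. We drop the subscript $H$ from $X_H,\mu_H,\sigma_H,Z_H$, and write $\varphi(t)=\E e^{itZ}$. If $g$ denotes the number of copies of $H$ in a graph on $\ell$ vertices, then
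\begin{equation}\label{eq:X}
X=\sum_{U\subseteq[n],\ |U|=\ell}g(G[U]).
\end{equation}
The term $g(G[U])$ is orthogonal to $\chi_S$ unless $V(S)\subseteq U$. So $\wh X(S)=0$ when $v(S)>\ell$, and $X$ has degree at most $d$. When $v(S)\le\ell$, symmetry gives
\begin{equation}\label{eq:coefficient}
\wh X(S)=\binom{n-v(S)}{\ell-v(S)}\E[g(G[U])\chi_S]\lesssim n^{\ell-v(S)},
\end{equation}
where $U$ is any $\ell$-set containing $V(S)$.

We use the connectivity of $H$ only through the next lemma. Here $H\triangle I$ is the graph obtained from $H$ by switching the pairs in $I$ between edges and non-edges.

\begin{lemma}\label{lem:structure}
The following hold.
\begin{enumerate}[(a)]
\item For each $2\le j\le\ell$ there is a connected graph $F_j$ on $[j]$ such that $|\wh X(S)|\asymp n^{\ell-j}$ for every copy $S$ of $F_j$.
\item We have $g(H)=1$, and there is a connected graph $F_\ast$ on $[\ell]$ such that $g(H\triangle I)=0$ for every nonempty $I\subseteq E(F_\ast)$.
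\end{enumerate}
\end{lemma}
\begin{proof}
Since $x_e=p+\sqrt{p(1-p)}\chi_e$, the expectation in \eqref{eq:coefficient} equals $p^{e(H)-|S|}(p(1-p))^{|S|/2}$ times the number of copies of $H$ on $U$ that contain $S$. So any $j$-vertex subtree of $H$, relabeled, serves as $F_j$. For (b) take $F_\ast=H$.
\end{proof}

For $v\le\ell$ there are $O(n^v)$ sets $S$ with $v(S)=v$, and by \eqref{eq:coefficient} they contribute $O(n^{2\ell-v})$ to $\sum_S\wh X(S)^2$. Together with Lemma~\ref{lem:structure}(a) for $j=2$, this gives
\begin{equation}\label{eq:sizes}
\sigma\asymp n^{\ell-1},\qquad\sum_{|S|\ge2}\wh X(S)^2\lesssim\sigma^2/n,\qquad\sum_S|\wh X(S)|\lesssim n^\ell\asymp\sigma n.
\end{equation}

\subsection{Bounds for $|t|\le(\log n)^3$}

\begin{lemma}\label{lem:low}
For all real $t$ we have $|\varphi(t)-e^{-t^2/2}|\lesssim(t^2+|t|^3)/n$.
\end{lemma}
\begin{proof}
Write $Z=L+Q$, where $L=\beta\sum_e\chi_e$ is the part of degree one. By \eqref{eq:sizes} we have $1-N\beta^2=\|Q\|_2^2\lesssim1/n$. In particular $|\beta|\lesssim1/n$. The first two moments of $\chi_e$ match those of a standard Gaussian, so \eqref{eq:taylor} gives $|\E e^{it\beta\chi_e}-e^{-t^2\beta^2/2}|\lesssim|t\beta|^3$. Taking $N$th powers,
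\[|\E e^{itL}-e^{-t^2/2}|\lesssim N|t\beta|^3+t^2(1-N\beta^2)\lesssim(t^2+|t|^3)/n.\]
Since $\E\chi_e=0$ and $\E\chi_e^2=1$, we have $|\E[\chi_ee^{it\beta\chi_e}]|\le\min(1,|t\beta|)$. By independence, $|\E[\chi_Se^{itL}]|\le t^2\beta^2$ whenever $|S|\ge2$. The last bound in \eqref{eq:sizes} now gives $|\E[Qe^{itL}]|\lesssim t^2/n$. By \eqref{eq:taylor} again,
\[|\varphi(t)-\E e^{itL}|\le|t|\,|\E[Qe^{itL}]|+t^2\|Q\|_2^2\lesssim(t^2+|t|^3)/n.\qedhere\]
\end{proof}

\subsection{Bounds for $(\log n)^3\le|t|\le\pi\sigma$}
Put $k=\lceil(\log n)^2\rceil$. Let $F$ be a connected graph on $[j]$, where $2\le j\le\ell$, and let $a$ be a positive integer with $kja\le n$. Choose disjoint sets $V_{r,u}\subseteq[n]$ of size $a$, for $r\in[k]$ and $u\in[j]$. Vertices in $V_{r,u}$ have \emph{type} $u$, and $V_r=\bigcup_uV_{r,u}$ is the $r$th \emph{block}. For each edge $uw$ of $F$ define a color class
\[B_{uw}=\{yz:\ y\in V_{r,u}\text{ and }z\in V_{r,w}\text{ for some }r\in[k]\}.\]
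Let $\alpha$ be the operator of Section~\ref{sub:decoupling} for these $e(F)$ disjoint classes, and write
\begin{equation}\label{eq:split}
\alpha(X)=Y_1+\dots+Y_k+R,\qquad\text{where }Y_r=\sum_{S:\,V(S)\subseteq V_r}\wh X(S)\alpha(\chi_S).
\end{equation}
The $Y_r$ and $R$ have mean zero and degree at most $d$. Each $Y_r$ depends only on the variables $x_e,x'_e$ with $e\subseteq V_r$.

\begin{lemma}\label{lem:blocks}
Let $s=a^{j/2}n^{\ell-j}$. Then $\|Y_r\|_2\lesssim s$ and $\|R\|_2\lesssim s\,k^{j/2}n^{-1/2}$. If $F=F_j$, then $\|Y_r\|_2\asymp s$.
\end{lemma}
\begin{proof}
A rainbow set $S$ has a vertex of every type, so $v(S)\ge j$. If $v(S)=j$, then it has exactly one vertex $z_u$ of each type $u$. Its edge in $B_{uw}$ must then be $z_uz_w$, so $z_u$ and $z_w$ share a block whenever $uw\in E(F)$. Since $F$ is connected, $S$ lies in a single block. Thus every rainbow set that contributes to $R$ has $v(S)\ge j+1$.

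For $v\le\ell$ there are $O(a^v)$ edge sets on $v$ vertices inside a given block. There are $O((ka)^jn^{v-j})$ rainbow sets on $v$ vertices altogether, as one sees by first choosing a vertex of each type. Hence \eqref{eq:parseval} and \eqref{eq:coefficient} give
\[\|Y_r\|_2^2\lesssim\sum_{v=j}^{\ell}a^vn^{2(\ell-v)}\lesssim s^2,\qquad\|R\|_2^2\lesssim\sum_{v=j+1}^{\ell}(ka)^jn^{v-j}n^{2(\ell-v)}\lesssim\frac{k^js^2}{n}.\]
Finally, each of the $a^j$ ways to choose one vertex of each type in $V_r$ gives a rainbow copy of $F$. If $F=F_j$, then by \eqref{eq:parseval} and Lemma~\ref{lem:structure}(a) these copies alone give $\|Y_r\|_2^2\gtrsim s^2$.
\end{proof}

It remains to choose $F$ and $a$ to suit the frequency.

\begin{lemma}\label{lem:high}
If $A>0$ and $(\log n)^3\le|t|\le\pi\sigma$, then $|\varphi(t)|\lesssim_An^{-A}$.
\end{lemma}
\begin{proof}
We may assume that $n$ is large and that $\theta=t/\sigma$ is positive. We will choose $F$ and $a$ so that
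\begin{equation}\label{eq:goal}
\theta s\le\pi\qquad\text{and}\qquad|\E e^{i\theta Y_r}|\le e^{-\delta}\quad\text{for all }r,
\end{equation}
where $\delta\in(0,1]$ depends only on $H$ and $\lambda$. By Lemma~\ref{lem:blocks}, we can fix $c=c(H,\lambda)\in(0,1)$ such that Lemma~\ref{lem:one-block} applies to $\theta Y_r$ whenever $\theta s\le c$.

\emph{Suppose that $\theta\le c$.} Take the least $j\ge2$ with $\theta n^{\ell-j}\le c$, noting that $j\le\ell$. Then take the greatest integer $a\ge1$ with $\theta a^{j/2}n^{\ell-j}\le c$, and let $F=F_j$. If $j=2$, then $a\le\sigma n^{2-\ell}/t\lesssim n/(\log n)^3$. If $j\ge3$, then $\theta n^{\ell-j+1}>c$, so $a^{j/2}<n$ and $a<n^{2/3}$. Either way $kja\le n$, as required. The maximality of $a$ gives $2^{-\ell/2}c<\theta s\le c$. So $\|\theta Y_r\|_2\gtrsim1$ by Lemma~\ref{lem:blocks}, and Lemma~\ref{lem:one-block} yields \eqref{eq:goal}.

\emph{Suppose that $c<\theta\le\pi$.} Take $F=F_\ast$ and $a=1$, so that $s=1$, and identify $V_r$ with $[\ell]$ by types. A rainbow set inside $V_r$ spans $V_r$, so by \eqref{eq:coefficient} it has the same coefficient in $X$ as in $g(G[V_r])$. Therefore $Y_r=\alpha(g(G[V_r]))$. If $x$ and $x'$ induce the same graph on $V_r$, then $Y_r=0$. If $x$ induces $H$ and $x'$ induces the complement of $H$, then Lemma~\ref{lem:structure}(b) gives
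\[Y_r=\sum_{I\subseteq E(F_\ast)}(-1)^{|I|}g(H\triangle I)=1.\]
Each of these events has probability at least $\rho=\lambda^{\ell^2}$. Hence
\[|\E e^{i\theta Y_r}|\le1-2\rho+\rho|1+e^{i\theta}|\le1-2\rho(1-\cos(c/2)),\]
and again \eqref{eq:goal} holds.

In both cases Lemma~\ref{lem:blocks} gives $\|\theta R\|_2\le n^{-1/3}$ for large $n$. Apply Lemma~\ref{lem:decouple} to $\theta X$, and then Lemma~\ref{lem:perturb} in the $2N<n^2$ variables $(x,x')$. Since $e(F)\le d$, we get
\[|\varphi(t)|^{2^d}\le\big|\E e^{i\theta(Y_1+\dots+Y_k+R)}\big|\lesssim_qn^{2dq}e^{-\delta(\log n)^2}+n^{-q/3}\lesssim_qn^{-q/3}\]
for every integer $q\ge2$. Now take $q\ge3\cdot2^dA$.
\end{proof}

\subsection{Further comments}\label{sub:comments}
This subsection is not needed for the main results. Sah and Sawhney prove their Fourier estimates in $G(n,m)$, and the argument above applies there too. Let $\ell\ge3$, let $p=m/N\in(\lambda,1-\lambda)$, and suppose that $(\log n)^4n^{3/2-\ell}\le\theta\le\pi$. In the first case of the last proof, take the least admissible $j\ge3$ instead. The blocks still fit, because $a\le n/(\log n)^{8/3}$ when $j=3$. Now $F$ always has at least two edges, so $\alpha$ annihilates the edge count $e(G)$. The proof therefore gives $|\E e^{i(\theta X+\xi e(G))}|\lesssim_An^{-A}$, uniformly in $\xi$. Integrating against $e^{-i\xi m}$ over $[-\pi,\pi]$ and dividing by $\Prob[e(G)=m]\ge1/(N+1)$, we obtain
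\[\big|\E[e^{i\theta X}\mid e(G)=m]\big|\lesssim_An^{2-A}.\]
This covers the frequencies treated by the two separate decouplings of \cite[Sections~3.4 and~4.1]{SS22}.

\section{Local limit theorems for subgraph counts}\label{sec:local}

\subsection{Connected subgraph counts}
\begin{proof}[Proof of Theorem~\ref{thm:subgraph}]
For bounded $n$ we have $\sigma\asymp1$ and both bounds are trivial, so let $n$ be large. As $X$ is integer-valued, Fourier inversion gives, for $z\in\mathcal{L}$,
\[\sigma\Prob[Z=z]=\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}e^{-itz}\varphi(t)\,dt,\qquad\N(z)=\frac1{2\pi}\int_{-\infty}^{\infty}e^{-itz}e^{-t^2/2}\,dt.\]
Put $T=(\log n)^3$. By Lemma~\ref{lem:low}, and Lemma~\ref{lem:high} with $A=\ell$,
\begin{equation}\label{eq:pointwise}
|\sigma\Prob[Z=z]-\N(z)|\lesssim\int_0^T\frac{t^2+t^3}{n}\,dt+\sigma n^{-\ell}+\int_T^\infty e^{-t^2/2}\,dt\lesssim\frac{(\log n)^{12}}{n}.
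\end{equation}
This proves the first bound.

For the second, let $K=n^{\eps/2}$. There are $O(K\sigma)$ points $z\in\mathcal{L}$ with $|z|\le K$, and by \eqref{eq:pointwise} they contribute $O(K(\log n)^{12}/n)\lesssim_\eps n^{\eps-1}$ to the sum. The other points contribute at most
\[\Prob[|Z|>K]+\sum_{z\in\mathcal{L},\,|z|>K}\frac{\N(z)}{\sigma}\le K^{-q}\|Z\|_q^q+2\int_{K-1}^\infty\N(y)\,dy.\]
For $q=2+2/\eps$ this is $O_\eps(1/n)$, by Theorem~\ref{thm:hyper}.
\end{proof}

\subsection{Induced subgraph counts}
\begin{proof}[Proof of Theorem~\ref{thm:induced}]
The number of induced copies of $H$ has the form \eqref{eq:X}, where $g$ is now the indicator of being isomorphic to $H$. So \eqref{eq:coefficient} still holds, and the proof above applies unchanged once we verify Lemma~\ref{lem:structure} for this $g$.

For (b), at least one of $H$ and its complement is connected; call it $F_\ast$. If $I\subseteq E(F_\ast)$ is nonempty, then $H\triangle I$ and $H$ have different numbers of edges, so $g(H\triangle I)=0$.

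For (a), we follow \cite[Section~4.2]{SS22} and let $F_j$ be the star on $j$ vertices. Let $S$ be a copy of it inside an $\ell$-set $U$. Writing $H'$ for a copy of $H$ on $U$, we have $g(G[U])=\sum_{H'}\prod_{e\in E(H')}x_e\prod_{e\in\binom U2\setminus E(H')}(1-x_e)$. Since $\E[x_e\chi_e]=-\E[(1-x_e)\chi_e]=\sqrt{p(1-p)}$, it follows that
\[\E[g(G[U])\chi_S]=p^{e(H)}(1-p)^{d-e(H)}\Big(\frac{1-p}{p}\Big)^{(j-1)/2}f_j\Big(\frac{-p}{1-p}\Big),\qquad f_j(y)=\sum_{H'}y^{|S\setminus E(H')|}.\]
The polynomial $f_j$ depends only on $H$ and $j$, is nonzero, and has degree at most $j-1$. Let $\Pcrit$ be the set of $p\in(0,1)$ such that $f_j(-p/(1-p))=0$ for some $2\le j\le\ell$. Then $|\Pcrit|\le\sum_{j=2}^\ell(j-1)=\binom\ell2$. By compactness, the displayed expectation is bounded away from zero over all $p\in[\lambda,1-\lambda]$ at distance at least $\lambda$ from $\Pcrit$. Now (a) follows from \eqref{eq:coefficient}.
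\end{proof}

\end{document}
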